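\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\iEnd}{\underline{\operatorname{End}}}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
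\DeclareMathOperator{\BrPic}{BrPic}
\DeclareMathOperator{\Vect}{Vec}
\DeclareMathOperator{\Rep}{Rep}

\begin{document}

\title[Module categories at index $3+\sqrt5$]{A short classification of module categories for subfactors with index $3+\sqrt{5}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, without computer enumeration, of Grossman's classification of module categories over the even parts of the $3^{\Z_2\times\Z_2}$, $4442$ and $3^{\Z_4}$ subfactors. An eigenvalue argument shows that every simple module category over a Haagerup-Izumi category for a group of order four comes from a twisted group algebra followed by an algebra of dimension $1$ or $3+\sqrt5$. For $\Z_2\times\Z_2$ there are six choices at the first step and five at the second, and neither step changes the fusion category. This gives $30$ module categories and a Brauer-Picard group of order $360$. The $4442$ case is deduced from this one, and the same two steps settle the case of $\Z_4$.
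\end{abstract}

\maketitle

\section{Introduction}

Among the finite depth subfactors with index $3+\sqrt5$ \cite{AMP} are two Haagerup-Izumi subfactors, one for each group of order four \cite{Izu}. Write $\Z_n=\Z/n\Z$. Let $\cC$ be the even part of the self-dual $3^{\Z_2\times\Z_2}$ subfactor, and let $\cP$ be the principal even part of the $3^{\Z_4}$ subfactor. The category $\cC$ carries an action of $\Z_3$, whose equivariantization $\cC^{\Z_3}$ is the even part of the $4442$ subfactor \cite{MP,Izu}.

Grossman determined the Morita equivalence classes and module categories of these three fusion categories. The purpose of this paper is to give a simpler proof of the three main theorems of \cite{Gro}, which are as follows.

\begin{theorem}\label{thmC}
The category $\cC$ has exactly $30$ simple module categories, and the dual category of each is equivalent to $\cC$. Its Brauer-Picard group has order $360$.
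\end{theorem}

\begin{theorem}\label{thmD}
The Morita equivalence class of $\cC^{\Z_3}$ consists of $\cC^{\Z_3}$ and exactly three other fusion categories, which are $\Z_3$-graded extensions of $\cC$. Each of the four has $20$ simple module categories, and the Brauer-Picard group is $\cS_3$.
\end{theorem}

\begin{theorem}\label{thmP}
The Morita equivalence class of $\cP$ consists of exactly five fusion categories. Each has $7$ simple module categories, and the Brauer-Picard group is $\Z_2$.
\end{theorem}

The proof in \cite{Gro} follows the method of Grossman and Snyder \cite{GS12,GS16}. A computer lists the fusion modules over several Grothendieck rings; there are $50$ for $\cC$, $19$ for $\cC^{\Z_3}$ and $12$ for $\cP$. Their realizations are then sorted out by composing bimodule categories, with help from the classification of subfactors in \cite{AMP}. Theorem \ref{thmC} is reached only after the groupoid of $\cC^{\Z_3}$ has been worked out.

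We prove Theorem \ref{thmC} first, from two observations. Let $d=2+\sqrt5$. The first observation is that the invertible objects have exactly two orbits on the simple objects of any simple module category, because $d$ is a quadratic irrational. In exactly one of the orbits, the internal ends are extensions of index $1$ or $1+d$ of a twisted group algebra. The second is that the nontrivial invertible objects of $\cC$ lift to fermions in the Drinfeld center, which forces the dual category for each of the six twisted group algebras to be $\cC$ again. Since $\cC$ has five division algebras of dimension $1$ or $1+d$, there are $6\cdot5=30$ module categories. Theorem \ref{thmD} then comes down to counting orbits of $3$-cycles in $\cA_5$, and Theorem \ref{thmP} follows from the first observation and a dimension estimate.

The only facts about these particular categories that we import are the basic properties listed in Section \ref{HI}. They come from the original constructions \cite{Izu,MP}, on which \cite{Gro} also relies. We use no result of \cite{Gro} or \cite{AMP}, no list of fusion modules, and no modular data. We do not revisit the supplementary results of \cite{Gro}, such as those on the $2D2$ subfactor.

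Several of our tools come from earlier work. Dividing an algebra by a subalgebra is a device from \cite{GIS18} which is used throughout \cite{Gro}. Orbits of invertible objects have been used to study fusion modules over other rings, for instance in \cite{CMMMR}. For odd cyclic groups, Gannon, Schopieray and Yadav \cite{GSY} have shown that the subgroup algebras and $1+\rho$ account for all module categories over a unitary Haagerup-Izumi category with a Q-system. The central structure on the invertible objects, and the resulting factorization of $\cZ(\cC)$, were found by Grossman and Izumi \cite{GI}. Edie-Michell \cite{EM} identified $\BrPic(\cC)$ with $\cS_3\times\cA_5$, using the relation of $\cC$ to $SU(5)_5$ \cite{Xu}. That identification does not by itself exclude module categories with other duals. We need it for Theorem \ref{thmD}, and recover it in a few lines from Theorem \ref{thmC}.

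Section 2 contains background and the reduction to twisted group algebras. Theorems \ref{thmC} and \ref{thmD} are proved in Section 3, and Theorem \ref{thmP} in Section 4.

\section{Preliminaries}

\subsection{Algebras and module categories}\label{algs}
We work over $\mathbb{C}$ and refer to \cite{EGNO,Ost,ENO10} for the standard facts recalled here. Dimension means Frobenius-Perron dimension. We omit tensor product symbols between objects and write $(x,y)=\dim\Hom(x,y)$. Module categories are semisimple left module categories, and are called simple if they are indecomposable.

A \emph{division algebra} in a fusion category $\cE$ is a separable algebra $A$ with $(1,A)=1$. It is self-dual as an object. Its right modules form a simple module category $\cE_A$, whose dual is the category ${}_A\cE_A$ of bimodules. For a simple module category $\cM$, the division algebras $A$ with $\cE_A\cong\cM$ are exactly the internal ends of the simple objects $m\in\cM$. These satisfy
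\[
(x,\iEnd(m))=(xm,m),\qquad \iEnd(gm)\cong g\,\iEnd(m)\,g^{-1}\quad(g\text{ invertible}).
\]
The number of simple module categories is finite \cite{ENO05} and is a Morita invariant. In particular, $\cE$ has only finitely many division algebras up to isomorphism.

The invertible summands of a division algebra $A$ form a division subalgebra $A_{\pt}$, its \emph{pointed part}. The division algebras in $\Vect_G$ are the twisted group algebras, indexed by a subgroup $H\le G$ and a class in $H^2(H,\mathbb{C}^*)$. There are six for $\Z_2\times\Z_2$ and three for $\Z_4$.

For division algebras $A,B$ and a bimodule $X\in{}_A\cE_B$, put $|X|=\dim X/\sqrt{\dim A\dim B}$. If $A=B$, this is the dimension of $X$ in the dual category. A simple bimodule $X$ occurs in the free bimodule $AxB$ with multiplicity $(x,X)$. It follows that
\begin{equation}\label{bimod}
\sum_{X\text{ simple}}|X|^2=\dim\cE,\qquad \dim\End(AgB)=(A,gBg^{-1})\quad(g\text{ invertible}).
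\end{equation}

The Brauer-Picard group $\BrPic(\cE)$ acts on the set of simple module categories, and the stabilizer of the regular one is $\Out(\cE)$. Two module categories are in the same orbit exactly when their duals are equivalent. The orbits therefore correspond to the fusion categories in the Morita equivalence class of $\cE$.

The following lemma is familiar when $k\le1$; compare \cite{GS12}. The case $k=2$ is needed only in Section 4.

\begin{lemma}\label{small}
Let $X$ be a noninvertible simple object in a unitary fusion category, and suppose that $k=(X^2,X)\le2$. Then $1+X$ has at most $k$ division algebra structures up to isomorphism.
\end{lemma}

\begin{proof}
We may assume that $X$ is self-dual. Fix a nonzero map $e\colon X^2\to1$. A unital multiplication on $1+X$ consists of maps $ce\colon X^2\to1$ and $t\colon X^2\to X$, where $c\in\mathbb{C}$. If $c=0$, then $X$ is a proper ideal, which a division algebra cannot have. For $c\neq0$, associativity reads
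\begin{equation}\label{assoc}
t(t\otimes1-1\otimes t)=c\,(1\otimes e-e\otimes1),\qquad e(t\otimes1-1\otimes t)=0 .
\end{equation}
Every solution with $c\ne0$ is a division algebra. Indeed, the projection onto $1$ is a Frobenius form, and the associated comultiplication followed by the multiplication is the nonzero scalar $1\pm\dim X$.

Since $X$ is not invertible, $1\otimes e\neq e\otimes1$. Hence $t$ is nonzero and determines $c$. Isomorphisms just rescale $X$, so the isomorphism classes correspond to certain lines in $\Hom(X^2,X)$. This proves the lemma for $k\le1$.

Suppose that $k=2$ and that three lines occur. The second equation in \eqref{assoc} is linear, so it holds for all $t$. The left side of the first, taken modulo $\mathbb{C}(1\otimes e-e\otimes1)$, is a quadratic function of $t$ vanishing on three lines, so it vanishes identically. Thus every $t$ solves \eqref{assoc}, with $c$ a nonzero quadratic form in $t$. This gives infinitely many division algebras, a contradiction.
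\end{proof}

\subsection{Haagerup-Izumi categories}\label{HI}
Let $G$ be a group of order four. The Haagerup-Izumi fusion rules for $G$ have simple objects $\alpha_g$ and $\alpha_g\rho$ for $g\in G$, with
\begin{equation}\label{rules}
\alpha_g\alpha_h=\alpha_{g+h},\qquad \alpha_g\rho=\rho\alpha_{-g},\qquad \rho^2\cong1+\sum_{g\in G}\alpha_g\rho .
\end{equation}
Here $\dim\rho=d$, where $d^2=1+4d$. A category with these rules has no nontrivial grading, so its identity functor has no nontrivial monoidal automorphism.

Izumi \cite{Izu} realizes $\cC$ and $\cP$ by endomorphisms of a type III factor $M$; there is a summary in \cite[Section 2]{GIS22}. In this realization $\alpha$ is an outer action of $G$, and the first two relations in \eqref{rules} hold exactly. There are isometries $s\in\Hom(1,\rho^2)$ and $t_g\in\Hom(\alpha_g\rho,\rho^2)$ with
\begin{equation}\label{eps}
\alpha_h(s)=s,\qquad \alpha_h(t_g)=\epsilon_h(g)\,t_{g+2h},\qquad\epsilon_h(g)=\pm1 .
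\end{equation}
The remaining structure is encoded by constants $A_g(h,k)$. We use the following facts, which come from the solutions in \cite[Section 9]{Izu} unless another source is given.

\begin{enumerate}
\item[(F1)] In both $\cC$ and $\cP$, each object $1+\alpha_g\rho$ has a Q-system structure $B_g$. The autoequivalences of the category permute the objects $\alpha_g\rho$ transitively.
\item[(F2)] For $\cC$, each $\epsilon_h$ is a character of $G$, and $\epsilon_h(h)=-1$ for $h\neq0$. We have $\Out(\cC)\cong\cA_4$. The $\Z_3$-action is generated by an autoequivalence $\gamma$ which fixes $\rho$ and cyclically permutes the nontrivial $\alpha_g$. The subfactor given by $B_0$ is self-dual (see also \cite{MP}).
\item[(F3)] For $\cP$, we have $\epsilon_2(g)=(-1)^g$. The number $A_0(1,2)^2$ is not real, and $A_0(-1,-2)=\pm\overline{A_0(1,2)}$.
\item[(F4)] The outer automorphism group is the stabilizer, in $(H^2(G,\mathbb{T})\times G/2G)\rtimes\Aut(G)$, of the gauge equivalence class of the structure constants. Here $\Aut(G)$ acts by relabeling, and gauge transformations change the $A_g(h,k)$ only by signs \cite[Section 5]{Izu}.
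\end{enumerate}
It makes no difference whether autoequivalences are required to be unitary \cite{Reu}.

Suppose that $2h=0$ and that $\epsilon_h$ is a character. Assign the scalar $\epsilon_h(g)$ to both $\alpha_g$ and $\alpha_g\rho$. By \eqref{eps}, these scalars are compatible with the intertwiners $s$ and $t_g$, so they define a half-braiding on $\alpha_h$ \cite{GI}. The braiding of the resulting central object with itself is $\epsilon_h(h)$.

\subsection{Reduced algebras}

\begin{lemma}\label{orbits}
Let $\cE$ have the fusion rules \eqref{rules}, and let $\cM$ be a simple module category. Then $G$ has exactly two orbits $O_1,O_2$ on the simple objects of $\cM$. For $m\in O_i$, let $a_{ij}$ be the number of simple summands of $\rho m$ lying in $O_j$, counted with multiplicity. The orbits can be numbered so that $a_{11}\in\{0,1\}$ and $a_{22}=4-a_{11}$, and we have
\begin{equation}\label{offdiag}
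a_{12}a_{21}=a_{11}a_{22}+1,\qquad |O_1|\,a_{12}=|O_2|\,a_{21}.
\end{equation}
If $m\in O_i$ has stabilizer $H$, then $\iEnd(m)$ has dimension $|H|(1+a_{ii}d)$, and its pointed part has dimension $|H|$.
\end{lemma}

\begin{proof}
Define the matrix $a=(a_{ij})$ using all the orbits. It is well defined because $\rho\alpha_g=\alpha_{-g}\rho$, and irreducible because $\cM$ is simple. By \eqref{rules} we have $a^2=1+4a$, so its eigenvalues lie among $2\pm\sqrt5$. By the Perron-Frobenius theorem, $2+\sqrt5$ is a simple eigenvalue. Since $a$ is an integer matrix, so is $2-\sqrt5$. Thus $a$ is a $2\times2$ matrix with trace $4$ and determinant $-1$.

This gives the first equation in \eqref{offdiag}. Both sides of the second equal $\sum_{m\in O_1,\,n\in O_2}(\rho m,n)$, as $\rho$ is self-dual. If $a_{11}=a_{22}=2$, then $a_{12}a_{21}=5$ and $|O_1|/|O_2|=5^{\pm1}$, which is impossible for orbits of a group of order four. So exactly one diagonal entry is at most $1$. The last assertion holds because $\sum_g(\alpha_gm,m)=|H|$ and $\sum_g(\alpha_g\rho m,m)=|H|a_{ii}$.
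\end{proof}

\begin{definition}
A division algebra $A\in\cE$ is \emph{reduced} if $\dim A/\dim A_{\pt}$ is $1$ or $1+d$.
\end{definition}

By Lemma \ref{orbits}, the reduced algebras representing $\cM$ are the internal ends of the objects in $O_1$. Hence \emph{every simple module category is represented by a reduced algebra, which is unique up to conjugation by $G$.} Conjugation is trivial on $\Vect_G$, so the pointed part of this algebra depends only on $\cM$. We call it the \emph{type} of $\cM$.

For example, let $\cE$ be $\cC$ or $\cP$. By Lemma \ref{small}, the $B_g$ are the only division algebras of dimension $1+d$. They are reduced, and $\alpha_hB_g\alpha_h^{-1}\cong B_{g+2h}$. Therefore
\begin{equation}\label{Bg}
\cE_{B_g}\cong\cE_{B_h}\quad\text{if and only if}\quad g-h\in2G .
\end{equation}

\begin{proposition}\label{reduce}
Let $\cE$ be $\cC$ or $\cP$, and let $R$ be a division algebra in $\Vect_G\subset\cE$. The simple module categories of type $R$ are in bijection with the Morita equivalence classes of division algebras of dimension $1$ or $1+d$ in ${}_R\cE_R$. The bijection preserves dual categories.
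\end{proposition}

\begin{proof}
An algebra in ${}_R\cE_R$ is the same thing as an algebra $A\in\cE$ with a homomorphism $R\to A$. Bimodules between two such algebras are the same whether they are taken in $\cE$ or in ${}_R\cE_R$. Hence so are separability, Morita equivalence and dual categories.

In particular, a division algebra $A\in\cE$ with pointed part $R$ is a division algebra in ${}_R\cE_R$ of dimension $\dim A/\dim R$. Conversely, a division algebra of dimension $1$ or $1+d$ in ${}_R\cE_R$ has the form $R$ or $R+X$, where $X$ has dimension $d\dim R$ in $\cE$. Since $d$ is irrational, $X$ has no invertible summand in $\cE$. So the algebra is a reduced division algebra in $\cE$ with pointed part $R$.
\end{proof}

\section{The $3^{\Z_2\times\Z_2}$ and $4442$ subfactors}

\subsection{Module categories over $\cC$}
In this section $G=\Z_2\times\Z_2$. By (F2), every $\alpha_g$ has a half-braiding, and it is unique because $\cC$ has no nontrivial grading. Hence the invertible objects of $\cZ(\cC)$ span a braided category $\cB$ which the forgetful functor identifies with $\Vect_G$. Each nontrivial invertible object of $\cB$ has self-braiding $-1$.

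The next lemma expresses the fact that the division algebras in $\cB$ are Azumaya algebras in the sense of \cite{VZ}. The functor in its proof is $\alpha$-induction \cite{LR}.

\begin{lemma}\label{azumaya}
For every division algebra $R\in\Vect_G$, we have ${}_R\cC_R\cong\cC$.
\end{lemma}

\begin{proof}
Regard $R$ as an algebra in $\cB\subset\cZ(\cC)$, with multiplication $\mu$. Then $I(x)=xR$ is a bimodule, with $R$ acting on the left through its half-braiding with $x$, and $I\colon\cC\to{}_R\cC_R$ is a tensor functor. The two categories have the same dimension, so it suffices to show that $I$ is fully faithful. By rigidity, we need only show that $\Hom(I(1),I(y))=0$ for simple $y\not\cong1$.

A right module map $R\to yR$ is determined by its restriction $f\colon1\to yR$. This vanishes unless $y$ is a summand of $R$, in which case $f$ is a map $1\to yy$. The self-braiding of $y$ is $-1$, so compatibility with the left action of $y\subset R$ says that
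\[
(1_y\otimes\mu)(f\otimes1_y)=-(1_y\otimes\mu)(1_y\otimes f).
\]
On the other hand, the braiding of $y$ with $yy$ is $(-1)^2=1$, so naturality gives $f\otimes1_y=1_y\otimes f$. Since $\mu$ restricts to an isomorphism $yy\to1$, we conclude that $f=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
The division algebras of dimension $1$ or $1+d$ in $\cC$ are $1$ and the four $B_g$. They lie in five different Morita equivalence classes by \eqref{Bg}, and each has dual category $\cC$ by (F1) and self-duality. By Proposition \ref{reduce} and Lemma \ref{azumaya}, there are thus five module categories of each of the six types, all with dual category $\cC$. So $\BrPic(\cC)$ acts transitively on a set of size $30$ with stabilizer $\Out(\cC)\cong\cA_4$, and its order is $360$.
\end{proof}

\subsection{The Brauer-Picard group of $\cC$}
Let $\Gamma=\BrPic(\cC)$, and let $\Omega=\Gamma/\Out(\cC)$ be the set of simple module categories. Let $T\subset\Out(\cC)$ be the subgroup of order three generated by $\gamma$, and let $N$ be its normalizer in $\Gamma$.

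\begin{lemma}\label{group}
There is an isomorphism $\Gamma\cong\cS_3\times\cA_5$ which takes $\Out(\cC)$ to $\{(\pi(x),x):x\in\cA_4\}$ for a surjection $\pi\colon\cA_4\to\cA_3$.
\end{lemma}

\begin{proof}
By \cite{ENO10}, $\Gamma$ is the group of braided autoequivalences of $\cZ(\cC)$. The quadratic form of $\cB$ is $-1$ on all nonzero elements of $G$, so it is nondegenerate and $\Aut^{br}(\cB)=\Aut(G)=\cS_3$. By M\"uger's theorem \cite{Mug}, $\cZ(\cC)\cong\cB\boxtimes\cB'$, where $\cB'$ is the centralizer of $\cB$. Every braided autoequivalence preserves both factors. Hence $\Gamma=\cS_3\times K$, where $K=\Aut^{br}(\cB')$ has order $60$.

The element $\gamma$ projects to a $3$-cycle in $\cS_3$. So $\Out(\cC)\cong\cA_4$ maps onto $\cA_3$, and its Klein four-subgroup $W$ lies in $K$. Every nontrivial normal subgroup of $\cA_4$ contains $W$, so $\Out(\cC)$ projects injectively to $K$, with image of index five.

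Consider the action of $K$ on the five cosets. If it had a kernel, that kernel would be $W$ or $\cA_4$, and $W$ would be normal in $K$, hence in $\Gamma$. Then $W$ would act trivially on $\Omega$. This is impossible, since $\Out(\cC)$ permutes the four module categories $\cC_{B_g}$ transitively. Thus $K$ is a subgroup of $\cS_5$ of order $60$, namely $\cA_5$, and the image of $\Out(\cC)$ is a point stabilizer.
\end{proof}

\begin{lemma}\label{normalizer}
We have $N/T\cong\cS_3$. The group $N$ has three orbits on $\Omega$, of sizes $6$, $6$ and $18$. One orbit of size $6$ is the set of fixed points of $T$.
\end{lemma}

\begin{proof}
Write $\gamma=(c,c')$, where $c$ and $c'$ are $3$-cycles. The conjugates of $T$ are the twenty subgroups $\langle(c,x)\rangle$, with $x$ a $3$-cycle in $\cA_5$. So $|N|=18$. The group $N$ contains $(c,1)$ and an element inverting both $c$ and $c'$, so $N/T$ is nonabelian.

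The group $\Out(\cC)$ acts on the twenty subgroups through conjugation of $x$ by $\cA_4$. The orbits are the two classes of $3$-cycles in $\cA_4$ and the set of $3$-cycles moving the fifth point, of sizes $4$, $4$ and $12$. An orbit of size $r$ corresponds to a double coset in $N\backslash\Gamma/\Out(\cC)$ of size $18r$, and so to an $N$-orbit in $\Omega$ of size $18r/12$. Finally, $T$ fixes the coset $\sigma\Out(\cC)$ exactly when $\sigma^{-1}T\sigma\subset\Out(\cC)$, and the four subgroups of order three in $\Out(\cC)$ form one of the orbits of size $4$.
\end{proof}

\subsection{The $4442$ subfactor}
We work with the crossed product $\cD=\cC\rtimes T$, whose dual with respect to the group algebra of $T$ is $\cC^{\Z_3}$ \cite{Tam,Nik}. We also write $\gamma$ for the corresponding invertible object of $\cD$. The invertible objects of $\cD$ span $\Vect_{G\rtimes T}\cong\Vect_{\cA_4}$. The subcategory $\cC$ is generated by the objects $xx^*$ with $x\in\cD$ simple, and the same holds in any $\Z_3$-graded extension of $\cC$. So equivalences between such extensions preserve the trivial components.

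Since the $\alpha_g$ are central, the inner autoequivalences of $\cC$ are trivial and $\Aut(\cC)=\Out(\cC)$. Since autoequivalences of $\cC$ have no nontrivial monoidal automorphisms, an action of $\Z_3$ on $\cC$ is determined by a homomorphism $\Z_3\to\cA_4$. The subgroups of order three in $\cA_4$ are conjugate, so every nontrivial action has crossed product $\cD$.

We sort the simple $\cD$-module categories as in Clifford theory \cite{Gal}. The restriction of such a category to $\cC$ is a sum of simple module categories which $T$ permutes transitively. There are thus three summands or one. If there are three, the internal ends lie in $\cC$, and the module category is \emph{induced}: it has the form $\cD_A=\cD\boxtimes_{\cC}\cC_A$ for a division algebra $A\in\cC$. Its dual ${}_A\cD_A$ is a $\Z_3$-graded extension of ${}_A\cC_A\cong\cC$. The induced module categories are parametrized by $T\backslash\Omega$, so there are $6+2+6=14$ of them by Lemma \ref{normalizer}.

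\begin{lemma}\label{fixed}
If $\cC_A$ is fixed by $T$, then ${}_A\cD_A\cong\cD$.
\end{lemma}

\begin{proof}
We may take $A$ to be reduced. Then $\gamma(A)$ is a reduced algebra representing the same module category, so it is conjugate, and hence isomorphic, to $A$. The pairs consisting of an element $\tau\in T$ and an algebra isomorphism $\tau(A)\to A$ therefore form an extension of $T$ by $\Aut(A)$. As $(1,A)=1$, twisting the regular bimodule embeds $\Aut(A)$ in the group of invertible objects of ${}_A\cC_A$, which has order four. So the extension splits by Sylow's theorem.

A splitting makes $A$ a $T$-equivariant algebra. Then $T$ acts on ${}_A\cC_A\cong\cC$, and ${}_A\cD_A\cong({}_A\cC_A)\rtimes T$. This action is nontrivial, because the graded component ${}_A(\cC\gamma)_A$ represents a conjugate of $\gamma$ in $\Gamma$. So the crossed product is $\cD$.
\end{proof}

\begin{lemma}\label{noninduced}
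Exactly six simple $\cD$-module categories are not induced. They are precisely those with dual category $\cC^{\Z_3}$.
\end{lemma}

\begin{proof}
A non-induced module category restricts to one of the six fixed points $\cC_A$ of $T$. We claim that each fixed point arises exactly once, and that the dual is $\cC^{\Z_3}$. Passing to left $A$-modules is a dual-preserving bijection from module categories over $\cD$ to those over ${}_A\cD_A$. It commutes with restriction to the trivial components and takes $\cC_A$ to the regular module category. By Lemma \ref{fixed}, we may therefore assume that $A=1$.

Suppose then that $\cM$ restricts to $\cC$, and let $m\in\cM$ be the unit object of $\cC$. The objects $\alpha_gm$ are the only ones whose internal end in $\cC$ is trivial, so the twelve invertible objects of $\cD$ permute them transitively. The noninvertible simple objects of $\cD$ take $m$ to objects $\alpha_g\rho m$. Hence the internal end of $m$ in $\cD$ is a twisted group algebra of a subgroup of order three. Up to conjugacy, the only such algebra is the group algebra of $T$. Conversely, the module category of this algebra restricts to $\cC$ and has dual $\cC^{\Z_3}$. This proves the claim.

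Finally, $\cC^{\Z_3}$ has $3+3+1+1=8$ simple objects, so it is not a $\Z_3$-graded extension of $\cC$, which also has $8$.
\end{proof}

\begin{lemma}\label{outD}
The group $\Out(\cD)$ is trivial.
\end{lemma}

\begin{proof}
Let $F$ be an autoequivalence of $\cD$. Its restriction to $\cC$ normalizes $T$, which is the image in $\Aut(\cC)$ of the invertible objects of $\cD$. Since $T$ is its own normalizer in $\cA_4$, we may compose with an inner autoequivalence to arrange that $F|_\cC\cong\mathrm{id}$. Then $F(\gamma)$ acts on $\cC$ as $\gamma$ does, so $F(\gamma)\cong\alpha_g\gamma$ for some $g$. Conjugation by $G$ is trivial on $\cC$ and transitive on the objects $\alpha_g\gamma$, so we may also assume that $F(\gamma)\cong\gamma$. Then $F|_{\Vect_T}\cong\mathrm{id}$, because $H^2(T,\mathbb{C}^*)=0$.

The two monoidal isomorphisms combine to give natural isomorphisms $F(x\gamma^i)\to x\gamma^i$ for $x\in\cC$. These are monoidal provided that they respect the exchange maps $\gamma^ix\cong\gamma^i(x)\gamma^i$. The discrepancy is a monoidal automorphism of the autoequivalence $\gamma^i$ of $\cC$, and so it is trivial.
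\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
We have found $14+6=20$ simple module categories. Let $\cX$ be an invertible $\cD$-$\cD$ bimodule category. By Lemma \ref{noninduced}, it has the form $\cD_A$ with $A\in\cC$, and its right action is given by an equivalence $\cD\cong{}_A\cD_A$. This equivalence preserves trivial components, so it makes $\cC_A$ into an element $\sigma\in\Gamma$. The two actions of $\cD$ give
\[
\cD\boxtimes_\cC\sigma\cong\cX\cong\sigma\boxtimes_\cC\cD
\]
as $\cD$-$\cC$ and $\cC$-$\cD$ bimodule categories respectively. The summands of $\cX$ as a $\cC$-$\cC$ bimodule category therefore form the coset $T\sigma=\sigma T$, and $\sigma\in N$. For any $\cC$-module or bimodule category $\cM$, we have
\[
\cX\boxtimes_\cD(\cD\boxtimes_\cC\cM)\cong\cD\boxtimes_\cC(\sigma\boxtimes_\cC\cM).
\]
Hence $\cX\mapsto T\sigma$ is a homomorphism $\BrPic(\cD)\to N/T$, and $\BrPic(\cD)$ acts on the set $T\backslash\Omega$ of induced module categories through it.

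An element of the kernel fixes the regular module category, so it is trivial by Lemma \ref{outD}. By Lemma \ref{fixed}, the orbit of the regular module category has at least six elements. Therefore $\BrPic(\cD)\cong N/T\cong\cS_3$. This group has three orbits on the induced module categories by Lemma \ref{normalizer}, and one more by Lemma \ref{noninduced}. These give the four fusion categories.
\end{proof}

\section{The $3^{\Z_4}$ subfactor}

Now let $G=\Z_4$. The possible types are $1$, $\Phi=1+\alpha_2$ and $\Pi=\sum_g\alpha_g$. We first read off the outer automorphism group from Izumi's solution, in the same way as \cite{Gro}.

\begin{lemma}\label{outP}
We have $\Out(\cP)\cong\Z_2$, generated by an autoequivalence taking $\rho$ to $\alpha_1\rho$.
\end{lemma}

\begin{proof}
The ambient group in (F4) has order four. By (F3), the automorphism $g\mapsto-g$ changes $A_0(1,2)^2$, so it is not in the stabilizer. Thus $|\Out(\cP)|\le2$. An autoequivalence taking $\rho$ to $\alpha_1\rho$ exists by (F1), and it is not inner.
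\end{proof}

\subsection{Module categories of types $1$ and $\Phi$}

\begin{lemma}\label{type1}
The module categories of type $1$ are $\cP$, $\cP_{B_0}$ and $\cP_{B_1}$. The last two are exchanged by $\Out(\cP)$, and their dual is not equivalent to $\cP$.
\end{lemma}

\begin{proof}
The list and the action of $\Out(\cP)$ come from \eqref{Bg} and Lemma \ref{outP}. Since $(B_0,B_2)=1$, the bimodule $B_0\alpha_1B_0$ is simple by \eqref{bimod}. It has dimension $1+d$ in the dual category, whereas the simple objects of $\cP$ have dimensions $1$ and $d$.
\end{proof}

\begin{lemma}\label{type2}
There are three module categories of type $\Phi$, with reduced algebras $\Phi$, $\Phi B_0$ and $\Phi B_1$. The last two are exchanged by $\Out(\cP)$. None of the three has dual category $\cP$.
\end{lemma}

\begin{proof}
By (F3), $\alpha_2$ lifts to $\cZ(\cP)$ with trivial self-braiding. So we can form the de-equivariantization $\cQ=\cP_\Phi$, and the unitary category ${}_\Phi\cP_\Phi$ is a crossed product $\cQ\rtimes\Z_2$ \cite{DGNO,Nik}. The free module functor $F\colon\cP\to\cQ$ is a tensor functor, with
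\[
\Hom(Fx,Fy)=\Hom(x,y)\oplus\Hom(x,y\alpha_2).
\]
Call these summands even and odd; parity is additive under composition and tensor product. The simple objects of $\cQ$ are $1$, $F(\alpha_1)$, $X_0=F(\rho)$ and $X_1=F(\alpha_1\rho)$, and $X_i^2\cong1+2X_0+2X_1$.

A division algebra of dimension $1+d$ in $\cQ\rtimes\Z_2$ has the form $1+X$ with $X$ simple. By Lemma \ref{small}, $X$ is a summand of $X^2$, so it lies in $\cQ$ and is $X_0$ or $X_1$. By the same lemma, each $1+X_i$ has at most two division algebra structures.

Two such structures are $F(B_i)$ and $F(B_{i+2})$, and they are not isomorphic. Indeed, the components $t,t'$ of their multiplications that appear in \eqref{assoc} are nonzero and even, while an isomorphism $u\colon F(\alpha_i\rho)\to F(\alpha_{i+2}\rho)$ is odd. So $ut$ is odd and cannot equal the even map $t'(u\otimes u)$. The four algebras $F(B_g)$ are therefore the only ones.

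The algebras $F(B_i)$ and $F(B_{i+2})$ are conjugate by $F(\alpha_1)$, and so are Morita equivalent. The reduced algebras in $\cP$ corresponding to $F(B_0)$ and $F(B_1)$ have underlying objects $\Phi(1+\rho)$ and $\Phi(1+\alpha_1\rho)$. These objects are not conjugate under $G$, but are exchanged by $\Out(\cP)$. With Proposition \ref{reduce}, this gives the first two assertions. All three duals are categories of bimodules in $\cQ\rtimes\Z_2$ over an algebra in $\cQ$. So they are $\Z_2$-graded, and $\cP$ is not.
\end{proof}

\subsection{Module categories of type $\Pi$}
Let $\widehat\cP={}_\Pi\cP_\Pi$. The following computation corresponds to Izumi's passage to an accompanying solution \cite[Section 8]{Izu}.

\begin{lemma}\label{hat}
The category $\widehat\cP$ has the fusion rules \eqref{rules} for $\Z_4$.
\end{lemma}

\begin{proof}
Let $\iota$ be the inclusion of $M$ in $M\rtimes_\alpha G$, with implementing unitaries $\lambda_g$ and dual action $\hat\alpha$. Then $\bar\iota\iota\cong\Pi$, and $\widehat\cP$ is generated by the endomorphisms $\iota x\bar\iota$ for $x\in\cP$. We have $\iota\bar\iota\cong\sum_\chi\hat\alpha_\chi$ and $\iota\alpha_g\cong\iota$.

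Extend $\rho$ to an endomorphism $\hat\rho$ by $\hat\rho(\lambda_g)=\lambda_{-g}$. Then $\hat\alpha_\chi\hat\rho=\hat\rho\hat\alpha_{\chi^{-1}}$ and $\iota\rho\bar\iota\cong\sum_\chi\hat\rho\hat\alpha_\chi$. The endomorphism algebra of the latter object has dimension $(\Pi\rho,\rho\Pi)=4$. So the $\hat\alpha_\chi$ and the $\hat\rho\hat\alpha_\chi$ are the eight simple objects.

By \eqref{eps}, $s\in\Hom(1,\hat\rho^2)$. The elements $w_g=t_g\lambda_g$ satisfy $w_g\rho(x)=\rho^2(x)w_g$ for $x\in M$. The operator $w\mapsto\lambda_1w\lambda_1$ on their span takes $w_g$ to $\epsilon_1(g)w_{g+2}$, and its square multiplies $w_g$ by $\epsilon_2(g)=(-1)^g$. Its eigenvalues are therefore $\pm1$ and $\pm i$. An eigenvector with eigenvalue $\chi(1)$ lies in $\Hom(\hat\rho\hat\alpha_\chi,\hat\rho^2)$. Comparing dimensions, we obtain $\hat\rho^2\cong1+\sum_\chi\hat\rho\hat\alpha_\chi$.
\end{proof}

\begin{lemma}\label{no3d}
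There is no division algebra of dimension $1+3d$ in $\cP$.
\end{lemma}

\begin{proof}
Suppose that $A=\iEnd(m)$ has this dimension. In the notation of Lemma \ref{orbits}, $m\in O_2$ and $a_{22}=3$. The object $\rho m$ has at least four simple summands, and $(\rho m,\rho m)=(\rho^2,A)=4$. So $\rho m$ is multiplicity free, and $A\cong1+\sum_{h\neq g}\alpha_h\rho$ for some $g$.

Consider the $A$-$B_g$ bimodules $X=AB_g$ and $Y=A\alpha_1B_g$. We have
\[
|X|=|Y|=\sqrt{(1+3d)(1+d)}=2d .
\]
By \eqref{bimod}, their endomorphism algebras have dimensions $(A,B_g)=1$ and $(A,B_{g+2})=2$. Thus $X$ is simple, and $Y$ has a simple summand $Y'$ with $d\le|Y'|<2d$. Then
\[
|X|^2+|Y'|^2\ge5d^2>4+4d^2=\dim\cP,
\]
which contradicts \eqref{bimod}.
\end{proof}

\begin{lemma}\label{type4}
There is no division algebra of dimension $1+d$ in $\widehat\cP$. Consequently $\cP_\Pi$ is the only module category of type $\Pi$, and its dual is not equivalent to $\cP$.
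\end{lemma}

\begin{proof}
Suppose that $\iEnd(m)\in\widehat\cP$ has dimension $1+d$, and apply Lemma \ref{orbits} to $\widehat\cP$. Then $m\in O_1$ and $a_{11}=1$. Since $(\hat\rho m,\hat\rho m)=(\hat\rho^2,\iEnd(m))=2$, we have $a_{12}=1$. By \eqref{offdiag}, $a_{21}=4$ and $|O_1|=4|O_2|$. So $O_2$ is a single object, whose internal end $A$ has dimension $4(1+3d)$.

The pointed part of $A$ is a division algebra structure on $\sum_\chi\hat\alpha_\chi$. As $H^2(\Z_4,\mathbb{C}^*)=0$, it must be $\iota\bar\iota$, whose category of bimodules is $\cP$. As in the proof of Proposition \ref{reduce}, $A$ is then a division algebra of dimension $1+3d$ in $\cP$, contrary to Lemma \ref{no3d}. The remaining assertions follow from Proposition \ref{reduce} and (F1).
\end{proof}

\subsection{The Morita equivalence class of $\cP$}

\begin{proof}[Proof of Theorem \ref{thmP}]
Lemmas \ref{type1}, \ref{type2} and \ref{type4} give $3+3+1=7$ simple module categories, and only the regular one has dual category $\cP$. Hence $\BrPic(\cP)=\Out(\cP)\cong\Z_2$. In terms of reduced algebras, its orbits are
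\[
\{1\},\qquad\{B_0,B_1\},\qquad\{\Phi\},\qquad\{\Phi B_0,\Phi B_1\},\qquad\{\Pi\}.
\]
So the Morita equivalence class contains exactly five fusion categories.
\end{proof}

\begin{thebibliography}{CMMMR26}

\bibitem[AMP15]{AMP}
N.~Afzaly, K.~Morrison, and D.~Penneys, \emph{The classification of subfactors with index at most $5\frac14$}, arXiv:1509.00038.

\bibitem[CMMMR26]{CMMMR}
A.~Czenky, E.~McGovern, M.~Molander, M.~M\"uller, and A.~Ros Camacho, \emph{NIM-representations of Tambara-Yamagami generalizations}, arXiv:2602.23502.

\bibitem[DGNO10]{DGNO}
V.~Drinfeld, S.~Gelaki, D.~Nikshych, and V.~Ostrik, \emph{On braided fusion categories I}, Selecta Math. (N.S.) 16 (2010), 1--119.

\bibitem[EM21]{EM}
C.~Edie-Michell, \emph{Type II quantum subgroups of $\mathfrak{sl}_N$. I: Symmetries of local modules}, with an appendix by T.~Gannon, arXiv:2102.09065.

\bibitem[EGNO15]{EGNO}
P.~Etingof, S.~Gelaki, D.~Nikshych, and V.~Ostrik, \emph{Tensor categories}, Math. Surveys Monogr. 205, Amer. Math. Soc., 2015.

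\bibitem[ENO05]{ENO05}
P.~Etingof, D.~Nikshych, and V.~Ostrik, \emph{On fusion categories}, Ann. of Math. (2) 162 (2005), 581--642.

\bibitem[ENO10]{ENO10}
P.~Etingof, D.~Nikshych, and V.~Ostrik, \emph{Fusion categories and homotopy theory}, Quantum Topol. 1 (2010), 209--273.

\bibitem[Gal11]{Gal}
C.~Galindo, \emph{Clifford theory for tensor categories}, J. Lond. Math. Soc. (2) 83 (2011), 57--78.

\bibitem[GSY26]{GSY}
T.~Gannon, A.~Schopieray, and H.~Yadav, \emph{On Haagerup-Izumi fusion categories}, arXiv:2609.25185.

\bibitem[Gro16]{Gro}
P.~Grossman, \emph{Fusion categories associated to subfactors with index $3+\sqrt5$}, arXiv:1612.07185.

\bibitem[GI15]{GI}
P.~Grossman and M.~Izumi, \emph{Drinfeld centers of fusion categories arising from generalized Haagerup subfactors}, arXiv:1501.07679.

\bibitem[GIS18]{GIS18}
P.~Grossman, M.~Izumi, and N.~Snyder, \emph{The Asaeda-Haagerup fusion categories}, J. Reine Angew. Math. 743 (2018), 261--305.

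\bibitem[GIS22]{GIS22}
P.~Grossman, M.~Izumi, and N.~Snyder, \emph{Graded extensions of generalized Haagerup categories}, arXiv:2201.11901.

\bibitem[GS12]{GS12}
P.~Grossman and N.~Snyder, \emph{Quantum subgroups of the Haagerup fusion categories}, Comm. Math. Phys. 311 (2012), 617--643.

\bibitem[GS16]{GS16}
P.~Grossman and N.~Snyder, \emph{The Brauer-Picard group of the Asaeda-Haagerup fusion categories}, Trans. Amer. Math. Soc. 368 (2016), 2289--2331.

\bibitem[Izu18]{Izu}
M.~Izumi, \emph{The classification of $3^n$ subfactors and related fusion categories}, Quantum Topol. 9 (2018), 473--562.

\bibitem[LR95]{LR}
R.~Longo and K.-H.~Rehren, \emph{Nets of subfactors}, Rev. Math. Phys. 7 (1995), 567--597.

\bibitem[MP15]{MP}
K.~Morrison and D.~Penneys, \emph{Constructing spoke subfactors using the jellyfish algorithm}, Trans. Amer. Math. Soc. 367 (2015), 3257--3298.

\bibitem[M\"ug03]{Mug}
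M.~M\"uger, \emph{On the structure of modular categories}, Proc. London Math. Soc. (3) 87 (2003), 291--308.

\bibitem[Nik08]{Nik}
D.~Nikshych, \emph{Non-group-theoretical semisimple Hopf algebras from group actions on fusion categories}, Selecta Math. (N.S.) 14 (2008), 145--161.

\bibitem[Ost03]{Ost}
V.~Ostrik, \emph{Module categories, weak Hopf algebras and modular invariants}, Transform. Groups 8 (2003), 177--206.

\bibitem[Reu23]{Reu}
D.~Reutter, \emph{Uniqueness of unitary structure for unitarizable fusion categories}, Comm. Math. Phys. 397 (2023), 37--52.

\bibitem[Tam01]{Tam}
D.~Tambara, \emph{Invariants and semi-direct products for finite group actions on tensor categories}, J. Math. Soc. Japan 53 (2001), 429--456.

\bibitem[VZ98]{VZ}
F.~Van Oystaeyen and Y.~Zhang, \emph{The Brauer group of a braided monoidal category}, J. Algebra 202 (1998), 96--128.

\bibitem[Xu18]{Xu}
F.~Xu, \emph{Examples of subfactors from conformal field theory}, Comm. Math. Phys. 357 (2018), 61--75.

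\end{thebibliography}

\end{document}
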